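\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lv}{\underline{v}}
\newcommand{\ud}{\overline{d}}

\title{\bf Marginal Regression on Transient State Occupation Probabilities without a Censoring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability of being in a transient state, as a function of time and covariates, is a standard target in multicenter studies. Because censoring times are not observed after death, existing regression methods for it condition on survival, or rely on a model for the censoring or transition hazards. We show that neither is necessary. We propose a recursive functional estimating equation that contains no nuisance parameters. Censoring and death may depend on the covariates in any measurable way, the process may be non-Markov, the within-cluster dependence is arbitrary, and cluster sizes may be informative and unbounded. We prove a finite-sample error bound, the uniform asymptotic validity of wild bootstrap confidence bands, and a matching minimax lower bound. Together these determine the best attainable rate, and give necessary and sufficient conditions for uniformly consistent and for root-$n$ estimation. With bounded death and censoring hazards and an occupation probability that grows like $t^\kappa$, the minimax rate is $n^{-1/2}$ for $\kappa<1$, $(\log n/n)^{1/2}$ in the usual case $\kappa=1$, and $n^{-2/(\kappa+3)}$ for $\kappa>1$.
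\end{abstract}

\section{Introduction}

Many clinical outcomes are transient states of a multistate process. In oncology, a patient may achieve a tumor response and later lose it through progression or death. The probability of being in response at time $t$ reflects how often responses occur, how soon they start and how long they last \citep{temkin}. A regression model for this probability expresses the effect of a treatment as a single function of time, without a model for each transition.

\citet{zhou} extended temporal process regression \citep{fine} to clustered multistate data with informative cluster size (ICS). Their method needs no Markov assumption and no model for the censoring distribution. However, it estimates the probability of being in the state \emph{among those still alive}. That probability can rise merely because a treatment kills non-responders. The conditioning cannot simply be dropped. The estimating equation at time $t$ would then have to include exactly those dead patients who would have remained uncensored until $t$, and it is not known who they are.

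Methods for the unconditional probability deal with this obstacle by estimating a nuisance function. Direct binomial regression uses inverse censoring weights \citep{scheike,azarang}. Pseudo-observations \citep{andersen}, also available under ICS \citep{anyaso}, require censoring that is independent of the covariates or correctly modeled \citep{overgaard}. \citet{zhan} impute the missing censoring times from a model. Augmented weighting estimators \citep{maltzahn} and the conditional Aalen--Johansen estimator \citep{bladt} rely on working models or on smoothing over the covariates. See \citet{gorfine} for a review. In contrast, Cox regression is valid however censoring depends on the covariates. To our knowledge, it was not known whether regression on a transient state can have the same property. The results of \citet{robins} suggest that it cannot, since in many coarsened data problems nothing can be estimated uniformly without smoothness assumptions.

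This paper answers the question. The starting point is the identity
\begin{equation}\label{identity}
E\left\{\frac{Z(t\wedge C)}{p(t\wedge C\mid X)}\;\Big|\;X\right\}=1,
\end{equation}
where $Z(t)$ indicates occupation of the state, $p(t\mid X)>0$ is its mean given the covariates $X$, and $C$ is the censoring time. For a transient state the ratio is always observed, because it is zero for a patient who dies before $t\wedge C$, whatever the value of $C$. When $Z(t)$ indicates survival, \eqref{identity} is the self-consistency equation of \citet{efron}, and recursive regression estimators for that case are due to \citet{portnoy} and \citet{peng07,peng08}. Efron's argument reads $p(t)/p(c)$ as the probability of being in the state at time $t$ given that it was occupied at time $c$. This reading is false for a state such as tumor response, where the ratio may exceed one. The identity nevertheless holds.

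The main difficulty is that most transient states are empty at time zero. The ratio in \eqref{identity} then typically has infinite variance, and the recursion starts at a singularity. We remove the singularity by trimming and determine the error of the resulting estimator. We then prove that no estimator has a smaller worst-case error, up to a constant factor. For a state entered directly from the initial state, the price of not modeling the censoring is a factor $(\log n)^{1/2}$ in the rate, and this factor cannot be avoided.

Section~\ref{s:method} presents the model, the estimator and its properties. Section~\ref{s:minimax} gives the minimax theorem, and Section~\ref{s:discuss} discusses limitations. All proofs are in the Appendix.

\section{Methodology}\label{s:method}

\subsection{Notation and Assumptions}

Let $\{Y(t):t\in[0,\tau]\}$ be a right-continuous process with finitely many states and finitely many jumps. Let $T$ be the time at which it enters an absorbing state, which we call death. Fix a transient state $h$ and put $Z(t)=\one\{Y(t)=h\}$, so that $Z(t)=0$ for $t\ge T$. Several transient states may be merged into $h$. Let $X=(1,X_1,\dots,X_q)^\top$ be the baseline covariates and $C\in[0,\tau]$ the censoring time, where $C=\tau$ means complete follow-up. We observe $X$, $T\wedge C$ and the path of $Y$ on $[0,T\wedge C]$.

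The sample consists of $n$ independent and identically distributed clusters. Cluster $i$ has $M_i\ge1$ members with data $(X_{ij},Y_{ij},C_{ij})$. No bound or moment condition is placed on $M_i$, which may depend on these data, and the members may be arbitrarily dependent. For a function $\varphi$ of one member's data, write
\[
\bar\varphi_i=\frac1{M_i}\sum_{j=1}^{M_i}\varphi(X_{ij},Y_{ij},C_{ij}),\qquad
\Pn\varphi=\frac1n\sum_{i=1}^n\bar\varphi_i,\qquad P\varphi=E\bar\varphi_1 .
\]
Thus $P$ is the law of a \emph{typical cluster member}, chosen at random from a random cluster \citep{hoffman,williamson}. This is also the target population of \citet{zhou}. From now on $(X,Y,C)$ refers to this member.

Let $N(t)$ be the number of visits to $h$ that have begun by time $t$, counting a visit in progress at time zero, and let $v(t)=E N(t)$. The function $v$ is nondecreasing, and $v(t)=0$ means that the state is still empty. The model is
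\begin{equation}\label{model}
p(t\mid x):=P\{Z(t)=1\mid X=x\}=f\{\beta_0(t)^\top x\}\quad\text{whenever }v(t)>0,
\end{equation}
where $\beta_0=(\beta_{0,0},\dots,\beta_{0,q})^\top$ is an unspecified function of time. The link $g=f^{-1}$ is the logit, complementary log-log or log link. For each of these, $\rho=f'/f$ is bounded above and away from zero, and has a bounded derivative, on every half-line $(-\infty,a]$. We wish to estimate $\beta_0$ on a fixed interval $[t_0,\tau]$, where $0<t_0<\tau$.

\subsection{Estimation}

Choose a trimming time $\ep\in[0,t_0]$ with $v(\ep)>0$. The estimator $\hat\beta_n$ solves
\begin{equation}\label{ee}
\Pn X\left[\one\{C\ge\ep\}\frac{Z(t\wedge C)}{f\{\beta(t\wedge C)^\top X\}}+\one\{C<\ep,\ C<T\}-1\right]=0,\qquad t\in[\ep,\tau].
\end{equation}
Every term is observed. A member with $T\le t\wedge C$ contributes $-X$, and for every other member $t\wedge C$ is known. Members censored alive before $\ep$ contribute zero.

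The equation is solved forward in time. At time $t$, the unknown $\beta(t)$ appears only in the terms with $C\ge t$. The other terms involve $\beta$ only at the earlier times at which someone was censored while in state $h$. One solves \eqref{ee} at these finitely many times in increasing order, and then at any other $t$. Each step is a convex minimization in $q+1$ variables, because $1/f$ is decreasing. If some step has no unique root, we set $\hat\beta_n=0$.

A band for the coefficient $\beta_{0,l}$ is obtained by the following wild bootstrap, which perturbs the equation as in \citet{jin}.
\begin{enumerate}
\item Draw independent $\xi_1,\dots,\xi_n$, each equal to $\pm1$ with probability $1/2$.
\item Multiply the contribution of cluster $i$ to \eqref{ee} by $1+\xi_i$, and call the solution $\hat\beta_n^*$.
\item Let $\hat c_\alpha$ be the $1-\alpha$ quantile of $\sup_{t\in[t_0,\tau]}|\hat\beta^*_{n,l}(t)-\hat\beta_{n,l}(t)|$ given the data.
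\end{enumerate}

\subsection{Asymptotic Properties}

We assume the following conditions, for a constant $K\ge1$ and all $x$ in the covariate space.
\begin{itemize}
\item[C1.] Model \eqref{model} holds, with $\beta_{0,0}(t)\le K$ and $|\beta_{0,l}(t)|\le K$ for $l\ge1$.
\item[C2.] $\|X\|\le K$, and the smallest eigenvalue of $E(XX^\top)$ is at least $1/K$.
\item[C3.] $C$ and $Y$ are independent given $X$, and $P(C=\tau\mid X=x)\ge1/K$.
\item[C4.] $v(t_0)\ge1/K$, and $E\{N(t)\mid X=x\}\le Kp(t\mid x)$ for all $t\in[0,\tau]$.
\end{itemize}
Condition C1 allows the intercept to tend to $-\infty$, as it must when the state fills gradually. The second part of C4 says that the state is not emptied again before $\tau$. It holds with $K=e^{\lambda\tau}$ if the rate of leaving $h$ is at most $\lambda$. No condition requires any hazard to be continuous in $x$.

The bias and the variance of \eqref{ee} are governed by
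\[
b(\ep)=P(T\le C<\ep),\qquad \sigma^2(\ep)=1+E\left[\frac{\one\{C\ge\ep\}}{v(C)}\right].
\]
The bias is of second order, since it requires both an early death and an early censoring time.

\begin{thm}\label{th1}
Assume C1--C4 and let $s_n=b(\ep)+\sigma(\ep)/\sqrt n$. For all $n\ge1$ and $z>0$,
\[
\Pr\Big\{\sup_{t\in[t_0,\tau]}\|\hat\beta_n(t)-\beta_0(t)\|>zs_n\Big\}\le K_1\left[\frac1z+s_n+\{nv(\ep)\}^{-1/2}\right],
\]
where $K_1$ depends only on $K$, $q$ and the link.
\end{thm}

In particular, if $v(0)>0$, the untrimmed estimator converges at rate $n^{-1/2}$.

To describe the distribution of the estimator, put $W(t)=Z(t)/p(t\mid X)$ and $\Gamma_t=\rho\{\beta_0(t)^\top X\}XX^\top$, and define
\begin{gather*}
\phi_t=\one\{C\ge\ep\}X\{W(t\wedge C)-1\},\\
A(t)=P[\Gamma_t\one\{C\ge t\}],\qquad B(du)=P[\Gamma_C\one\{C\in du\}].
\end{gather*}
The influence function $\psi_t$ is the solution of the linear Volterra equation
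\begin{equation}\label{psi}
A(t)\psi_t+\int_{[\ep,t)}B(du)\psi_u=\phi_t,\qquad t\in[\ep,\tau].
\end{equation}
Write $\bar\psi_{i}(t)$ for the average of $\psi_t$ over cluster $i$, and $\bar\psi_{i,l}(t)$ for its component $l$. Finally, let $\hat\sigma^2=1+\Pn[\one\{C\ge\ep\}Z(C)/f\{\hat\beta_n(C)^\top X\}^2]$.

\begin{thm}\label{th2}
Let the law of the clusters and $\ep$ depend on $n$, with C1--C4 holding for a fixed $K$. Write $\sigma=\sigma(\ep)$, fix $\alpha\in(0,1)$, and suppose that
\begin{equation}\label{window}
\sqrt n\,\sigma v(\ep)\to\infty,\qquad \sqrt n\,b(\ep)/\sigma\to0 .
\end{equation}
\begin{itemize}
\item[(a)] Uniformly in $t\in[t_0,\tau]$,
\begin{align*}
\hat\beta_n(t)-\beta_0(t)&=n^{-1}\textstyle\sum_i\bar\psi_i(t)+o_p(\sigma/\sqrt n),\\
\hat\beta_n^*(t)-\hat\beta_n(t)&=n^{-1}\textstyle\sum_i\xi_i\bar\psi_i(t)+o_p(\sigma/\sqrt n).
\end{align*}
\item[(b)] For every $\eta>0$, the band $\hat\beta_{n,l}(t)\pm(\hat c_\alpha+\eta\hat\sigma/\sqrt n)$ has width $O_p(\sigma/\sqrt n)$ and covers $\beta_{0,l}$ on $[t_0,\tau]$ with probability at least $1-\alpha-o(1)$.
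\item[(c)] If $\inf_{t\in[t_0,\tau]}\operatorname{var}\{\bar\psi_{1,l}(t)\}/\sigma^2$ is bounded away from zero, then the coverage of the band $\hat\beta_{n,l}(t)\pm\hat c_\alpha$ tends to $1-\alpha$.
\end{itemize}
\end{thm}

Because the law may vary with $n$, these statements are uniform. They allow $\sigma\to\infty$, and the user need not know the rate of convergence. Rejecting $H_0:\beta_{0,l}(\cdot)=0$ when the band excludes zero at some time gives a Kolmogorov--Smirnov-type test.

\section{Minimax Optimality}\label{s:minimax}

Suppose that the state space contains $h$, another transient state and an absorbing state. Let $\lv,\ud:[0,t_0)\to[0,1]$ be \emph{any} nondecreasing right-continuous functions. They describe how fast the state fills and how fast deaths can accumulate. Let $\mathcal P=\mathcal P(\lv,\ud,K)$ be the set of all cluster laws satisfying C1--C4 for which the conditional distribution of $C$ given $X$ has a density at most $K$ on $[0,t_0)$, and
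\[
P\{Z(u)=1\}\ge\lv(u)/K,\qquad P(T\le u\mid X)\le K\ud(u),\qquad u<t_0 .
\]
The choice $\ud\equiv1$ leaves death unrestricted. With the convention $1/0=\infty$, define
\begin{equation}\label{rate}
r_n=\frac1{\sqrt n}+\inf_{0\le\ep\le t_0}\left[\int_0^\ep\ud(u)\,du+\left\{\frac1n\int_\ep^{t_0}\frac{du}{\lv(u)}\right\}^{1/2}\right].
\end{equation}

\begin{thm}\label{th3}
Let $q\ge2$ and $K\ge K_0$, where $K_0$ depends only on $q$, $t_0$ and the link. There are positive constants $c$ and $K_2$, not depending on $n$, $\lv$ or $\ud$, such that the following hold for all $n$.
\begin{itemize}
\item[(a)] For a trimming time depending only on $(n,\lv,\ud)$, and for all $z>0$,
\[
\sup_{\mathcal P}\Pr\Big\{\sup_{t\in[t_0,\tau]}\|\hat\beta_n(t)-\beta_0(t)\|>zr_n\Big\}\le K_2\big(z^{-1}+r_n^{1/2}\big).
\]
\item[(b)] For every $t\in[t_0,\tau]$ and every estimator $\tilde\beta$ of $\beta_{0,1}(t)$,
\[
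\sup_{\mathcal P}\Pr\big\{|\tilde\beta-\beta_{0,1}(t)|\ge cr_n\big\}\ge1/3 .
\]
This remains true if all clusters have size one, $X_1$ is a randomized treatment indicator, and $X_2,\dots,X_q$ are known to be independent and uniform.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Under the conditions of Theorem~\ref{th3}:
\begin{itemize}
\item[(i)] $\beta_0$ can be estimated consistently, uniformly over $\mathcal P$, if and only if $\int_{\{\lv=0\}}\ud(u)\,du=0$.
\item[(ii)] It can be estimated at rate $n^{-1/2}$, uniformly over $\mathcal P$, if and only if $\int_{\{\ud>0\}}du/\lv(u)<\infty$.
\item[(iii)] For $\lv(u)=(u/t_0)^\kappa$, the minimax rate is as follows.
\end{itemize}
\begin{center}
\upshape
\begin{tabular}{lccc}
\hline
 & $0\le\kappa<1$ & $\kappa=1$ & $\kappa>1$\\
\hline
$\ud(u)=u/t_0$ & $n^{-1/2}$ & $(\log n/n)^{1/2}$ & $n^{-2/(\kappa+3)}$\\
$\ud(u)=1$ & $n^{-1/2}$ & $(\log n/n)^{1/2}$ & $n^{-1/(\kappa+1)}$\\
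\hline
\end{tabular}
\end{center}
\end{cor}

The first row covers bounded death hazards. When the possible transitions have intensities bounded above and below, $\kappa$ is the number of transitions needed to reach $h$ from the initial state. The leading case is therefore $\lv(u)=\ud(u)=u/t_0$. Here the choice $\ep=t_0n^{-1/3}$ gives $b(\ep)=O(n^{-2/3})$, $\sigma^2(\ep)=O(\log n)$ and $v(\ep)\ge n^{-1/3}/K$. So \eqref{window} holds throughout $\mathcal P$. This one choice gives both the minimax rate and uniformly valid bands whose width is at most of that order.

The lower bounds are not failures of identification, since C3 identifies $p(t\mid x)$ in every case. The assumption that $h$ is transient is essential. If $\lv\equiv0$, the laws used in the proof of part (b) enter $h$ only at time $t_0$, after which nobody is lost to follow-up. The proof is then unchanged if $h$ is declared absorbing. Hence model \eqref{model} for one of two competing causes of death has no uniformly consistent estimator under C1--C4.

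\section{Discussion}\label{s:discuss}

Direct regression on the occupation probability of a transient state is possible without conditioning on survival and without modeling censoring or death. The reason is that censoring can be seen while the state is occupied, so the members in that state carry the information about censoring that the model needs. This information is scarce while the state is nearly empty. Formula \eqref{rate} gives the resulting cost.

The results have limits. Model \eqref{model} must hold at all times in $[\ep,t]$, whereas a weighting method needs it only at the time $t$ of interest. The covariates are measured at baseline, and censoring must be independent of the process given the covariates in the model. Theorem~\ref{th3} concerns rates and not constants, and a weighted estimator with a correct censoring model can be more precise. For $\kappa>1$ the best trimming time depends on $\kappa$, and we have not studied a data-driven choice. The finite-sample coverage of the bands has not been examined numerically.

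Corollary~\ref{cor} also bears on study design. If response cannot occur before a first scheduled scan, and both deaths and dropouts can occur before that scan, then every method has a worst-case error that does not vanish. By Theorem~\ref{th1}, the corresponding error of the proposed estimator is at most of the order of $P(T\le C<\ep)$, where $\ep$ is the time of the scan. Complete follow-up until that scan removes it.

\appendix
\section{Asymptotic Theory Proofs}

We write $|\cdot|$ for Euclidean and operator norms. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $K$, $q$ and the link, and in Section~\ref{a:three} also on $t_0$. To treat $\hat\beta_n$ and $\hat\beta_n^*$ together, we redefine $\Pn\varphi=n^{-1}\sum_i\omega_i\bar\varphi_i$, where either $\omega_i\equiv1$ or $\omega_i=1+\xi_i$. In both cases $0\le\omega_i\le2$ and $E\Pn\varphi=P\varphi$.

\subsection{Preliminaries}

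By C1 and C2, $\beta_0(t)^\top x$ is bounded above and varies by a bounded amount over $x$. Since $(\log f)'=\rho$ is bounded, $p(t\mid x)\asymp p(t\mid x')$ for all $x,x'$. With C4 this gives
\[
p(t\mid X)\asymp E\{N(t)\mid X\}\asymp v(t)\lesssim1 .
\]
By C3, on $\{C\ge\ep\}$ and for $t\ge\ep$, the variable $W(t\wedge C)$ has mean one and second moment $1/p(t\wedge C\mid X)$ given $(X,C)$. This is the argument for \eqref{identity}. Put $m=\one\{\ep\le C<\tau\}W(C)$ and $\sigma=\sigma(\ep)$. Then
\begin{equation}\label{moments}
\begin{gathered}
P\phi_t=0,\qquad P|\phi_t|^2\lesssim v(t)^{-1}+\sigma^2,\\
|\phi_t|\lesssim v(t)^{-1}+m\lesssim v(\ep)^{-1},\qquad Pm^2\lesssim\sigma^2\lesssim v(\ep)^{-1}.
\end{gathered}
\end{equation}
Let $G$ be the law of $C$ restricted to $[\ep,\tau)$. Define $A_n(t)=\Pn[\Gamma_tW(t)\one\{C\ge t\}]$ and the following measures on $[\ep,\tau)$:
\[
B_n(du)=\Pn[\Gamma_CW(C)\one\{C\in du\}],\qquad G_n(du)=\Pn[W(C)\one\{C\in du\}].
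\]
The means of $A_n$, $B_n$ and $G_n$ are $A$, $B$ and $G$. Write $B_n=n^{-1}\sum_iB^{(i)}$ and $G_n=n^{-1}\sum_iG^{(i)}$ for the decompositions by cluster. We have $|B_n|\lesssim G_n$ and $|B|\lesssim G$. By C2 and C3, the eigenvalues of $A(t)$ are bounded above and away from zero.

We use four standard tools.
\begin{itemize}
\item[T1.] The average $\bar\varphi_i$ is the conditional expectation, given the cluster, of $\varphi$ at a randomly chosen member. By Jensen's inequality, $E\bar\varphi_i^2\le P\varphi^2$, and $E\sup_\varphi|(\Pn-P)\varphi|$ is at most its value for $n$ independent draws from $P$ with the same weights. So T2 and T3 apply to clustered data.
\item[T2.] For any $F\in L_2(P)$, $E\sup_t|(\Pn-P)F\one\{C<t\}|\lesssim(PF^2/n)^{1/2}$, and likewise with $\one\{C\ge t\}$. These are VC-subgraph classes \citep[Theorem 2.14.1]{vw}.
\item[T3.] Suppose a uniformly bounded class satisfies $P\varphi^2<\delta^2$. Let $\mathcal J=\int_0^\delta\{1+\log N_{[\,]}(\eta)\}^{1/2}d\eta$, where $N_{[\,]}$ is its $L_2(P)$ bracketing number. Then $\sqrt n\,E\sup|(\Pn-P)\varphi|\lesssim\mathcal J+\mathcal J^2/(\delta^2\sqrt n)$ \citep[Lemma 3.4.2]{vw}.
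\item[T4.] (Gronwall) Let $\nu$ be a measure of total mass $a<\infty$ and let $x,y\ge0$ be bounded. If $x(t)\le y(t)+\int_{[\ep,t)}x\,d\nu$ for all $t$, then $x(t)\le y(t)+e^a\int_{[\ep,t)}y\,d\nu$.
\end{itemize}
Write $\operatorname{osc}_Iy=\sup_{s,t\in I}|y(s)-y(t)|$.

\begin{lem}\label{lem}
Assume C1--C4 and $nv(\ep)\ge1$.
\begin{itemize}
\item[(a)] For $s\in[\ep,\tau]$,
\[
E\sup_{t\ge s}|\Pn\phi_t|\lesssim\{nv(s)\}^{-1/2}+\sigma/\sqrt n,\qquad E\sup_{t\ge s}|A_n(t)-A(t)|\lesssim\{nv(s)\}^{-1/2}.
\]
\item[(b)] $E\int|\Pn\phi_u|\,(G_n+G)(du)\lesssim\sigma/\sqrt n$.
\item[(c)] For $\delta\in(0,1)$, the interval $[t_0,\tau]$ can be partitioned into $O(1/\delta)$ intervals $I$, each of which is a single point or satisfies $G(I)+\operatorname{osc}_IA\lesssim\delta$, such that
\[
\sqrt n\,E\max_I\operatorname{osc}_I\Pn\phi\lesssim\{\delta\log(e/\delta)\}^{1/2}+n^{-1/2}\log(e/\delta).
\]
\end{itemize}
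\end{lem}

\begin{proof}
(a) Write
\[
\phi_t=XW(t)\one\{C\ge t\}-X\one\{C\ge t\}+X\{W(C)-1\}\one\{\ep\le C<t\}.
\]
By T2, the last two terms contribute $O(\sigma/\sqrt n)$ to $E\sup|(\Pn-P)\phi_t|$. For the first term and for $A_n$, let $v_k=2^kv(s)$ and consider the intervals $I_k=\{t\ge s:v_k\le v(t)<2v_k\}$, $k\ge0$.

For $t\in I_k$, let $\chi_t$ be $v_k$ times a fixed entry of $XW(t)\one\{C\ge t\}$ or $\Gamma_tW(t)\one\{C\ge t\}$. It is the product of a bounded function of $X$, the indicator $Z(t)\one\{C\ge t\}$, and $w\{p(t\mid X)\}$, where $w(p)=v_k/p$ or $w(p)=v_k\rho\{g(p)\}/p$. On the relevant range $p\asymp v_k$, the function $w$ is bounded and has Lipschitz constant $O(1/v_k)$. Let $J(I)$ be the number of jumps of $Z$ in $I$, and let $Z^*=\sup_{I_k}Z$. For every interval $I\subset I_k$,
\[
(\operatorname{osc}_I\chi)^2\lesssim\operatorname{osc}_I\chi\lesssim\Lambda(I):=J(I)+Z^*\big[\one\{C\in I\}+E\{J(I)\mid X\}/v_k\big].
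\]
Since $J([0,t])\le2N(t)$ and $\sup_{u\le t}Z(u)\le N(t)$, the measure $P\Lambda$ has mass $O(v_k)$ on $I_k$. For $\eta\le1$, split $I_k$ into $O(\eta^{-2})$ intervals that are single points or have mass at most $\eta^2v_k$. The infimum and supremum of $\chi$ on each interval form a bracket of $L_2(P)$ size $O(\eta v_k^{1/2})$. Also $P\chi_t^2\lesssim v_k$. Hence T3, with $\mathcal J\lesssim v_k^{1/2}$ and $nv_k\ge1$, gives
\[
v_k^{-1}E\sup_{t\in I_k}|(\Pn-P)\chi_t|\lesssim(nv_k)^{-1/2}.
\]
Summing over $k$ proves (a).

(b) By \eqref{moments}, $E|\Pn\phi_u|\lesssim n^{-1/2}\{v(u)^{-1/2}+\sigma\}$. Since $\int v^{-1/2}dG\le\sigma$ by the Cauchy--Schwarz inequality, this bounds the integral against $G$. By symmetry, the expected integral against $G_n$ equals $E\int|\Pn\phi_u|G^{(1)}(du)$. The part of $\Pn\phi_u$ coming from clusters $2,\dots,n$ is independent of $G^{(1)}$ and is bounded in the same way. Cluster 1 contributes at most a constant times
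\[
n^{-1}E\int\{v(u)^{-1}+\bar m_1\}G^{(1)}(du)\lesssim\sigma^2/n\lesssim\sigma/\sqrt n .
\]

(c) On $[t_0,\tau]$ we have $v\asymp1$. Define $\Lambda$ as above with $Z^*$ and $v_k$ replaced by one. Then $P\Lambda$ has bounded mass and $G(I)+\operatorname{osc}_IA\lesssim P\Lambda(I)$. Choose the partition so that $P\Lambda(I)\le\delta$ unless $I$ is a point. For $t\ge t_0$, the functions $\one\{C\ge t_0\}\phi_t$ are bounded, have the same increments as $\phi_t$, and have oscillation $O\{\Lambda(I)\}$ on any interval $I$. So the increments within cells have second moments $O(\delta)$ and bracketing numbers $O(\eta^{-4})$. Now apply T3.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

We may assume $nv(\ep)\ge1$, since otherwise the bound is trivial. For $a\in\mathbb R^{q+1}$, define
\[
R_t(a)=1-\frac{f\{\beta_0(t)^\top X\}}{f\{\beta_0(t)^\top X+a^\top X\}},\qquad F_t(a)=\Pn[XW(t)\one\{C\ge t\}R_t(a)].
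\]
The properties of $\rho$ imply that, for $|a|\le1$,
\begin{equation}\label{taylor}
a^\top XR_t(a)\gtrsim(a^\top X)^2,\qquad|R_t(a)|\lesssim|a|,\qquad|XR_t(a)-\Gamma_ta|\lesssim|a|^2 .
\end{equation}
Let $e_n=\Pn X\one\{T\le C<\ep\}$, so that $E|e_n|\lesssim b(\ep)$, and let $U_n(t)=\Pn\phi_t-e_n$. In terms of $\Delta=\beta-\beta_0$, equation \eqref{ee} is exactly
\begin{equation}\label{rec}
F_t\{\Delta(t)\}=U_n(t)-\Pn\big[XW(C)\one\{\ep\le C<t\}R_C\{\Delta(C)\}\big].
\end{equation}
For a small constant $c_1$, let $\mathcal E$ be the event
\[
\sup_{t\ge\ep}|A_n(t)-A(t)|\le c_1,\qquad\sup_{t\ge\ep}|U_n(t)|\le c_1,\qquad G_n([\ep,\tau))\le2 .
\]
The total mass of $G_n$ has mean at most one and variance $O(\sigma^2/n)$. By Lemma~\ref{lem}(a) and Markov's inequality, $\Pr(\mathcal E^c)\lesssim s_n+\{nv(\ep)\}^{-1/2}$.

Work on $\mathcal E$. For small $c_1$, the matrices $A_n(t)$ are uniformly positive definite. So the covariate vectors entering $F_t$ span $\mathbb R^{q+1}$, and $F_t$ is the gradient of a strictly convex function. By \eqref{taylor}, $a^\top F_t(a)\ge c_2|a|^2$ for $|a|\le1$, where $c_2>0$ does not depend on $c_1$. If $|y|<c_2$, then $F_t(a)-y$ points outward on the unit sphere. Hence $F_t(a)=y$ has a unique solution, which lies in the unit ball and satisfies $|a|\le|y|/c_2$.

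We now argue by induction over the finitely many atoms of $G_n$. Suppose that at each atom $u<t$ equation \eqref{rec} has a solution with $|\Delta(u)|\le1$ and
\begin{equation}\label{ind}
|\Delta(u)|\le c_2^{-1}\Big\{|U_n(u)|+c_3\int_{[\ep,u)}|\Delta|\,dG_n\Big\},
\end{equation}
where $c_3$ is a constant with $|XR_t(a)|\le c_3|a|$. By T4, $|\Delta(u)|\lesssim c_1$ at these atoms, with a constant that does not depend on their number. So the right side of \eqref{rec} at $t$ has norm $O(c_1)$, which is less than $c_2$ for small $c_1$. Thus \eqref{rec} has a unique solution at $t$, and it satisfies $|\Delta(t)|\le1$ and \eqref{ind}. It follows that the estimator exists at every $t\in[\ep,\tau]$, and T4 gives
\begin{equation}\label{basic}
|\Delta(t)|\lesssim|\Pn\phi_t|+|e_n|+\int|\Pn\phi_u|\,G_n(du)\qquad\text{on }\mathcal E .
\end{equation}
By Lemma~\ref{lem}(a,b) and $v(t_0)\ge1/K$, the supremum of the right side over $[t_0,\tau]$ has mean $O(s_n)$. Markov's inequality completes the proof.\qed

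\subsection{Proof of Theorem~\ref{th2}}

Since $\sigma^2\lesssim1/v(\ep)$, condition \eqref{window} implies $nv(\ep)\to\infty$ and $\sigma/\sqrt n\to0$. Hence $\Pr(\mathcal E)\to1$.

\emph{Part (a).} Let $L(t)=\Pn\psi_t$ and $\|y\|_*=\sup_{[t_0,\tau]}|y|+\int|y|\,dG_n$. By \eqref{psi} and T4, $|L(t)|\lesssim|\Pn\phi_t|+\int|\Pn\phi_u|G(du)$. This bound, \eqref{basic} and Lemma~\ref{lem} give
\begin{equation}\label{orders}
E\sup_{[t_0,\tau]}|L|\lesssim\frac\sigma{\sqrt n},\qquad\|L\|_*+\|\Delta\|_*=O_p\Big(\frac\sigma{\sqrt n}\Big),\qquad\sup_{[\ep,\tau]}|\Delta|=o_p(1).
\end{equation}
Expand \eqref{rec} using \eqref{taylor}, and subtract the equation for $L$. On $\mathcal E$ this yields
\[
A_n(t)(\Delta-L)(t)+\int_{[\ep,t)}B_n(du)(\Delta-L)(u)=-e_n+\zeta(t)-(A_n-A)(t)L(t)-V(t),
\]
where $|\zeta(t)|\lesssim|\Delta(t)|^2+\int|\Delta|^2dG_n$ and $V(t)=\int_{[\ep,t)}(B_n-B)(du)L(u)$. By T4, with suprema over $[\ep,\tau]$,
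\[
\|\Delta-L\|_*\lesssim|e_n|+\|\Delta\|_*\sup|\Delta|+\|L\|_*\sup|A_n-A|+\sup|V| .
\]
The first three terms are $o_p(\sigma/\sqrt n)$ by \eqref{window}, \eqref{orders} and Lemma~\ref{lem}(a).

For the last term, \eqref{psi}, T4 and \eqref{moments} give
\begin{equation}\label{psib}
|\psi_u|\lesssim v(u)^{-1}+m+\sigma^2\lesssim v(\ep)^{-1},\qquad P|\psi_u|^2\lesssim v(u)^{-1}+\sigma^2\lesssim v(\ep)^{-1}.
\end{equation}
The second bound uses Minkowski's inequality and $\int v^{-1/2}dG\le\sigma$. Write $V=n^{-2}\sum_{i,k}V_{ik}$, where
\[
V_{ik}(t)=\int_{[\ep,t)}(B^{(i)}-B)(du)\,\omega_k\bar\psi_k(u).
\]
By the first bound in \eqref{psib}, $E\sup|V_{ii}|\lesssim\sigma^2$. So the diagonal contributes $O(\sigma^2/n)$ to $E\sup|V|$.

The off-diagonal part is handled by decoupling. The sum $\sum_{i\ne k}V_{ik}$ is four times the average of $\sum_{i\in\mathcal I,k\notin\mathcal I}V_{ik}$ over all subsets $\mathcal I\subset\{1,\dots,n\}$. Fix $\mathcal I$ and put $L'(u)=n^{-1}\sum_{k\notin\mathcal I}\omega_k\bar\psi_k(u)$. Since $P\psi_u=0$, we have $E|L'(u)|^2\lesssim1/\{nv(\ep)\}$. Condition on the clusters outside $\mathcal I$ and their weights, and apply T2 to the entries of $m\Gamma_CL'(C)$. This gives
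\[
E\sup_t\Big|n^{-2}\sum_{i\in\mathcal I,k\notin\mathcal I}V_{ik}(t)\Big|\lesssim\left\{\frac1n\int\frac{E|L'(u)|^2}{v(u)}G(du)\right\}^{1/2}\lesssim\frac\sigma{\sqrt n}\{nv(\ep)\}^{-1/2}.
\]
Hence $\|\Delta-L\|_*=o_p(\sigma/\sqrt n)$. Taking $\omega_i=1$ gives the first expansion. Taking $\omega_i=1+\xi_i$ and subtracting gives the second.

\emph{Parts (b) and (c).} Let $S_n$ and $S_n^*$ be $\sqrt n/\sigma$ times the suprema over $[t_0,\tau]$ of $|\hat\beta_{n,l}-\beta_{0,l}|$ and $|\hat\beta^*_{n,l}-\hat\beta_{n,l}|$. Fix $\delta$, take the partition in Lemma~\ref{lem}(c), and choose one grid point in each cell. Equation \eqref{psi} shows that
\[
\operatorname{osc}_IL\lesssim\operatorname{osc}_I\Pn\phi+\delta\sup_{[t_0,\tau]}|L|
\]
for either choice of weights. Consider the two vectors, indexed by the grid points $t$,
\[
(\sigma\sqrt n)^{-1}\sum_i\bar\psi_{i,l}(t)\qquad\text{and}\qquad(\sigma\sqrt n)^{-1}\sum_i\xi_i\bar\psi_{i,l}(t).
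\]
By part (a), Lemma~\ref{lem}(c) and \eqref{orders}, $S_n$ and $S_n^*$ differ from the maximum norms of these vectors by $o_p(1)$ plus a term whose absolute mean is $O[\{\delta\log(e/\delta)\}^{1/2}]$.

By \eqref{psib}, the first vector has bounded variances. Every subsequence therefore has a further subsequence along which its dimension is constant and its covariance matrix converges to some $\Sigma$. The summands of both vectors are $O[1/\{\sqrt n\sigma v(\ep)\}]=o(1)$ uniformly. The conditional covariance matrix of the second vector is unbiased for the covariance matrix of the first, and its entries have variance $O[1/\{n\sigma^2v(\ep)^2\}]=o(1)$. By the Lindeberg theorem both vectors converge to $N(0,\Sigma)$, the second conditionally on the data in probability. Letting $\delta\to0$, the L\'evy distance between the law of $S_n$ and the conditional law of $S_n^*$ tends to zero in probability.

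Let $Q_n$ be the quantile function of $S_n$. For every small $\gamma>0$, it follows that with probability tending to one
\begin{equation}\label{quant}
Q_n(1-\alpha-\gamma)-\gamma\le\sqrt n\,\hat c_\alpha/\sigma\le Q_n(1-\alpha+\gamma)+\gamma .
\end{equation}
When $\sup|\Delta|\le1$, we have $\hat\sigma^2\asymp1+\Pn[\one\{C\ge\ep\}Z(C)/v(C)^2]$. The right side has mean of order $\sigma^2$ and variance $O[\sigma^2/\{nv(\ep)^2\}]=o(\sigma^4)$. So $\hat\sigma\asymp\sigma$ with probability tending to one. Together with \eqref{quant} and the tightness of $S_n$, this proves (b).

Under the assumption in (c), the diagonal entries of $\Sigma$ are bounded above and below, uniformly in $\delta$. If $\mathcal N\sim N(0,\Sigma)$, then $E|\mathcal N|_\infty\lesssim1$ by \eqref{orders} and Fatou's lemma. For such vectors, Theorem 3 of \citet{cck}, applied to $(\mathcal N,-\mathcal N)$, gives
\[
\sup_x\Pr\big(\big||\mathcal N|_\infty-x\big|\le\gamma\big)=O\big[\gamma\{\log(e/\gamma)\}^{1/2}\big],
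\]
with a constant free of the dimension. Letting $\delta\to0$ in the grid approximation, we obtain $\limsup_n\sup_x\Pr(|S_n-x|\le\gamma)\to0$ as $\gamma\to0$. Now \eqref{quant} proves (c).\qed

\subsection{Proof of Theorem~\ref{th3}}\label{a:three}

\emph{Part (a).} For every law in $\mathcal P$, condition C3 and $v(u)\ge\lv(u)/K$ give
\[
b(\ep)\lesssim\int_0^\ep\ud,\qquad\sigma^2(\ep)\lesssim1+\int_\ep^{t_0}1/\lv .
\]
Choose $\ep'$ at which the bracket in \eqref{rate} is at most $r_n$. Let $\ep''$ be the first time at which $\lv\ge1/(nr_n)$, or $t_0$ if there is none, and take $\ep=\max(\ep',\ep'')$. Then
\[
\ep-\ep'\le(nr_n)^{-1}\int_{\ep'}^{t_0}1/\lv\le r_n ,
\]
so $s_n\lesssim r_n\lesssim r_n^{1/2}$. Also $nv(\ep)\ge1/(Kr_n)$, where for $\ep''=t_0$ we use C4 and $nr_n\ge1$. Theorem~\ref{th1} gives the claim.

\emph{Part (b).} We construct two types of individuals with the same occupation probability. Their mixture is almost indistinguishable from a single type with a different occupation probability. As in \citet{robins}, the types are then hidden in a continuous covariate.

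\emph{Step 1: the perturbation.} We find a function $\delta$ on $[0,t_0)$ with
\begin{equation}\label{delta}
0\le\delta\le\ud,\qquad\int\delta^2\lv\le1/n,\qquad\int\delta\ge(r_n-n^{-1/2})/2 .
\end{equation}
If $\int\ud^{\,2}\lv\le1/n$, take $\delta=\ud$ and use $\ep=t_0$ in \eqref{rate}. Otherwise, by continuity, there is $s>0$ such that $\delta=\min(\ud,s/\lv)$ satisfies $\int\delta^2\lv=1/n$. Since $\ud\,\lv$ is nondecreasing, there is a time $\ep$ such that $\delta=\ud$ before $\ep$ and $\delta=s/\lv$ after it. Put $a=\int\delta$. From $\delta\lv\le s$ we get $1/n\le sa$. Hence $\int_0^\ep\ud\le a$ and $\int_\ep^{t_0}1/\lv\le a/s\le na^2$. So $r_n\le n^{-1/2}+2a$, which proves \eqref{delta}.

\emph{Step 2: two types.} Each individual makes at most one transition, from the other transient state (called the initial state) to $h$ or to death. The transition occurs in $[0,t_0]$, and a transition at time zero is part of the initial distribution. Such a process is specified by the sub-distribution functions of entry into $h$ and of death. Let
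\[
p_1(u)=\lv(u)/8,\qquad D(u)=\ud(u)/8\qquad(u<t_0).
\]
At $t_0$, let $p_1$ have a jump of size $1/8$ and $D$ have none. Both are constant afterwards. Put $\lambda=1/t_0$ and $\theta=c_4\delta/\ud$, where $0/0=0$ and $c_4\in(0,1]$ is chosen below. The types are:
\begin{center}
\begin{tabular}{cccc}
\hline
Type & Entry into $h$ & Death & Censoring hazard on $[0,t_0)$\\
\hline
$+$ & $p_1$ & $0$ & $\lambda_+=\lambda(1+\theta)$\\
$-$ & $p_1$ & $D$ & $\lambda_-=\lambda$\\
\hline
\end{tabular}
\end{center}
Within a type, $C$ is independent of $Y$, and $C=\tau$ for those not censored before $t_0$. Let $H_\pm(u)=\exp(-\int_0^u\lambda_\pm)\ge e^{-2}$ and $H=(H_++H_-)/2$.

Let $\mathcal Q_1$ be the law of the observed data when the type is a fair coin toss and is not recorded. Under $\mathcal Q_1$, the censoring hazards in state $h$ (whatever the entry time) and in the initial state are, respectively,
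\[
\lambda_h=\frac{\lambda_+H_++\lambda_-H_-}{H_++H_-},\qquad
\mu=\frac{\lambda_+H_+(1-p_1)+\lambda_-H_-(1-p_1-D)}{H_+(1-p_1)+H_-(1-p_1-D)}.
\]
Both lie in $[\lambda,2\lambda]$, and $H(u)=\exp(-\int_0^u\lambda_h)$. Subtraction gives
\begin{equation}\label{gap}
\mu-\lambda_h=\frac{\lambda\theta DH_+H_-}{(H_++H_-)\{H_+(1-p_1)+H_-(1-p_1-D)\}}\asymp c_4\delta .
\end{equation}

\emph{Step 3: a single type that imitates the mixture.} Following the construction of \citet{tsiatis}, let type $0$ have independent censoring with hazard $\mu$ on $[0,t_0)$. With $H_0(u)=\exp(-\int_0^u\mu)$, let its entry and death distributions be
\[
dp_0=\frac H{H_0}\,dp_1,\qquad dD_0=\frac{H_-}{2H_0}\,dD .
\]
Since $1\le H/H_0\le e$ and $H_-/H_0\le e$, we have $p_1\le p_0\le ep_1$ and $p_0+D_0\le5e/16<1$. So type $0$ is well defined. Let $\mathcal Q_0$ be its observed-data law.

Under both $\mathcal Q_0$ and $\mathcal Q_1$, observed entries into $h$ have sub-distribution $H\,dp_1$ and observed deaths have sub-distribution $H_-\,dD/2$. Under both laws, the probability $y(u)$ of being uncensored and in the initial state solves
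\[
y(u)=1-\int_{[0,u]}H\,dp_1-\frac12\int_{[0,u]}H_-\,dD-\int_0^u\mu(s)y(s)\,ds .
\]
The solution is unique, so censoring in the initial state also has the same sub-distribution under both laws. They differ only in the censoring hazard after entry into $h$, which is $\mu$ under $\mathcal Q_0$ and $\lambda_h$ under $\mathcal Q_1$. By \eqref{gap} and \eqref{delta}, the Kullback--Leibler divergence is
\[
\mathrm{KL}(\mathcal Q_1,\mathcal Q_0)=\int_0^{t_0}Hp_1\Big(\lambda_h\log\frac{\lambda_h}\mu-\lambda_h+\mu\Big)du\le\int_0^{t_0}p_1\frac{(\mu-\lambda_h)^2}\mu\,du\lesssim\frac{c_4^2}n .
\]
Choose $c_4$ so that this is at most $1/(8n)$. On the other hand, for $t\ge t_0$, the jump of $p_1$ at $t_0$ and the inequality $g'\ge1$ on $(0,1)$ give
\begin{equation}\label{sep}
g\{p_0(t)\}-g\{p_1(t)\}\ge\frac18\left\{\frac{H(t_0)}{H_0(t_0)}-1\right\}\ge\frac18\int_0^{t_0}(\mu-\lambda_h)\gtrsim r_n-n^{-1/2}.
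\end{equation}

\emph{Step 4: hiding the types.} Let $M_i\equiv1$. Let $X_1$ be Bernoulli$(1/2)$ and $X_2,\dots,X_q$ uniform on $[0,1]$, all independent. Under the null law everyone has type $0$, so $\beta_{0,1}\equiv0$. For the alternatives, split $[0,1]$ into $6n^2$ equal cells and attach a sign to each cell. Individuals with $X_1=0$ have type $0$. Those with $X_1=1$ have the type given by the sign of the cell containing $X_2$.

For every choice of signs, model \eqref{model} holds exactly, with $\beta_{0,0}=g(p_0)$, $\beta_{0,1}=g(p_1)-g(p_0)$, and all other coefficients zero. Condition C1 holds because $p_1\le p_0\le ep_1\le e/4$. The type is a function of $X$, so C3 holds. Condition C4 holds because $N=Z$ and $p_1(t_0)\ge1/8$. Condition C2 and the remaining constraints defining $\mathcal P$ are immediate for large $K_0$. So the null law and all alternatives belong to $\mathcal P$.

Now draw the signs independently at random. With probability at least $11/12$, the $n$ values of $X_2$ lie in distinct cells. Given such covariates, the observations are independent, with law $\mathcal Q_0$ when $X_1=0$ and law $\mathcal Q_1$ when $X_1=1$. By Pinsker's inequality, the total variation distance between the null and the averaged alternative is at most $1/4+1/12=1/3$. If $r_n\ge2n^{-1/2}$, then by \eqref{sep} their values of $\beta_{0,1}(t)$ differ by at least $2cr_n$ for some $c>0$. The probabilities that $\tilde\beta$ errs by at least $cr_n$, under the null and under the averaged alternative, therefore sum to at least $2/3$. So this probability is at least $1/3$ for some law in $\mathcal P$.

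If $r_n<2n^{-1/2}$, use no deaths and no censoring. Under the null, let everyone have entry distribution $p_1$. Under the alternative, increase the jump at $t_0$ by $c_5n^{-1/2}$ when $X_1=1$. The divergence per observation is $O(c_5^2/n)$, and $\beta_{0,1}(t)$ changes by at least $c_5n^{-1/2}$. For small $c_5$, the same testing argument applies.\qed

\subsection{Proof of Corollary~\ref{cor}}

By Theorem~\ref{th3}, it suffices to evaluate $r_n$.

(i) The set $\{\lv=0\}$ is an initial interval, with right endpoint $u_1$ (zero if the set is empty). The integral $\int_\ep^{t_0}1/\lv$ is infinite for $\ep<u_1$ and finite for $\ep>u_1$ or $\ep=t_0$. Hence $r_n$ decreases to $\int_0^{u_1}\ud$.

(ii) Let $u_0$ be the right endpoint of the initial interval $\{\ud=0\}$. If $\int_{u_0}^{t_0}1/\lv<\infty$, then $\ep=u_0$ gives $r_n=O(n^{-1/2})$. Conversely, if $r_n=O(n^{-1/2})$, there are $\ep_n$ such that $\int_0^{\ep_n}\ud\to0$ and $\int_{\ep_n}^{t_0}1/\lv$ is bounded. The first property forces $\limsup\ep_n\le u_0$. Fatou's lemma then gives $\int_{u_0}^{t_0}1/\lv<\infty$.

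(iii) The first term in the bracket of \eqref{rate} is of order $\ep^2$ in the first row and $\ep$ in the second. As $\ep\to0$, the second term is of order $n^{-1/2}$, $\{\log(1/\ep)/n\}^{1/2}$ or $(\ep^{1-\kappa}/n)^{1/2}$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Minimizing over $\ep$ gives the table.\qed

\end{document}
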